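\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\overline{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof for monochromatic paths in $K_{\N}$]{A short proof of the upper density bound for monochromatic paths in edge-coloured infinite complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_{\N}$ denote the complete graph on the positive integers.
Day and Lo conjectured that, for $k\ge3$, every $k$-edge-colouring of $K_{\N}$ has a monochromatic path whose vertex set has upper density at least $1/(k-1)$.
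Using the regularity method and a reduction to bipartite graphs, they proved this for $k=3$, and up to an arbitrarily small error for $k=4$.
We give a short direct proof of their theorem, based on comparing the trace and the rank of a nonnegative matrix.
The proof treats all $k\ge 3$ alike, and so establishes the whole conjecture.
\end{abstract}
\maketitle

\section{Introduction}

The colours of a $k$-edge-colouring are always the elements of $[k]=\{1,\dots,k\}$.
A $k$-edge-coloured $K_n$ has a monochromatic path on about $2n/3$ vertices if $k=2$~\cite{GG}, and on about $n/2$ vertices if $k=3$~\cite{GRSS}.
For every $k\ge2$, Gy\'arf\'as~\cite{Gy} showed that it has a monochromatic component on at least $n/(k-1)$ vertices.

In the complete graph $K_{\N}$ on $\N=\{1,2,\dots\}$, the size of a set $A$ is measured by its \emph{upper density}
\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap[n]|}{n},
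\]
and for a path $P$ we put $\ud(P)=\ud(V(P))$.
Rado's path partition theorem~\cite{Rado} gives a monochromatic path of upper density at least $1/k$ in every $k$-edge-colouring.
For two colours, Erd\H{o}s and Galvin~\cite{EG} obtained $2/3$, DeBiasio and McKenney~\cite{DM} obtained $3/4$, and Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL} found the optimal value $(12+\sqrt8)/17$.

The main theorem of Day and Lo~\cite[Theorem~1.2]{DL} gives upper density at least $1/2$ for three colours, and at least $1/3-\eps$, for every $\eps>0$, for four colours.
We give a simpler proof of it, in the following stronger form, which is their Conjecture~1.1.

\begin{Thm}\label{thm:main}
For $k\ge3$, every $k$-edge-colouring of $K_{\N}$ has a monochromatic path $P$ with $\ud(P)\ge 1/(k-1)$.
\end{Thm}

The bound cannot be improved when $k-1$ is a prime power~\cite[Corollary~3.5]{DM}.

The proof in~\cite{DL} first reduces the problem to bipartite graphs, using the regularity lemma, the blow-up lemma and a Ramsey theorem for matchings in dense graphs.
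It then treats the bipartite problem with two colours and with more colours by separate arguments.
The $2$-colour bipartite case was also proved by Corsten, DeBiasio and McKenney~\cite{CDM}, but we know of no earlier proof that avoids the reduction.

Our proof needs neither those three tools nor any result on infinite bipartite graphs.
It has two steps.
First, a trace computation shows that either the required path exists, or in each colour infinitely many vertices have cofinite neighbourhoods.
In the latter case, a greedy construction gives a path of upper density at least $3/(2k)\ge 1/(k-1)$.

Several ingredients come from earlier work.
Linked sets and their construction from an ultrafilter are as in Elekes, D.~Soukup, L.~Soukup and Szentmikl\'ossy~\cite[Section~2]{ESSS}.
Joining finite paths through vertices with cofinite neighbourhoods is taken from~\cite{DL}, and the count giving $3/(2k)$ is a $k$-colour version of the one behind the bound $3/4$ in~\cite[Section~4]{DM}.
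The new ingredient is Lemma~\ref{lem:trace}.
The matrix inequality used there is standard; its use was suggested by the linear algebra in F\"uredi's work on fractional matchings~\cite{Fu} and in Lehman's work on the width-length inequality~\cite{Le}.

\subsection{The bipartite problem.}

Write $K_{V,W}$ for a complete bipartite graph whose classes $V,W$ are infinite and partition $\N$.
The reduction theorem of Day and Lo is itself an immediate consequence of Theorem~\ref{thm:main}.

\begin{Coro}[{\cite[Theorem~1.7]{DL}}]\label{cor:reduction}
Let $k\ge3$.
If every $(k-1)$-edge-colouring of every $K_{V,W}$ has a monochromatic path of upper density at least $\phi$, then so does every $k$-edge-colouring of $K_{\N}$.
\end{Coro}

Our set-up also shortens the proof of their bipartite bound~\cite[Theorem~1.6]{DL}, and replaces the supremum in it by a maximum.

\begin{Prop}\label{prop:lower}
Every $k$-edge-colouring of $K_{V,W}$ has a monochromatic path of upper density at least $1/2$ if $k=2$, and at least $1/(2k-3)$ if $k\ge3$.
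\end{Prop}

Day and Lo proposed to reach Theorem~\ref{thm:main} by improving this bound to $1/k$.
For large $k$, that is impossible.

\begin{Prop}\label{prop:upper}
Let $k\ge9$, and let $V$ and $W$ be the sets of odd and even positive integers.
Some $k$-edge-colouring of $K_{V,W}$ has $\ud(P)\le 1/(2k-8)<1/k$ for every monochromatic path $P$.
\end{Prop}

This disproves~\cite[Conjecture~1.5]{DL}, and with it the stronger~\cite[Conjecture~1.17]{CDM}.
A similar loss of a factor close to $2$ is known for finite bipartite graphs~\cite{DGKRS}.

\subsection{Notation and layout.}

Paths are finite or one-way infinite, and a single vertex is a path of every colour.
A finite path is always extended at its last vertex.
An \emph{$i$-neighbour} of $v$ is a vertex joined to $v$ in colour $i$, and $N_i(v)$ is the set of these.
By an \emph{ultrafilter} we mean a nonprincipal one on $\N$: a family of infinite sets, closed under supersets and finite intersections, that contains exactly one part of each finite partition of $\N$.
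Every infinite subset of $\N$ belongs to an ultrafilter.

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
The three bipartite statements, which that proof does not use, are proved in Section~\ref{sec:bip}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a $k$-edge-colouring of $K_{\N}$.
A set $A$ is \emph{$i$-linked} if, for every finite set $S$, any two vertices of $A\setminus S$ are joined by a path of colour $i$ in $\N\setminus S$.
An infinite $i$-linked set $A$ has the following properties.
\begin{itemize}
\item[(L1)] A finite path of colour $i$ ending in $A$ can be extended to end at any unused vertex of $A$. By repeating this, we can cover $A$ with one path of colour $i$.
\item[(L2)] If $A'$ is $i$-linked and $A\cap A'$ is infinite, or if every vertex of $A'$ has infinitely many $i$-neighbours in $A$, then $A\cup A'$ is $i$-linked.
\end{itemize}
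For (L1), let $S$ consist of all vertices of the path but the last.
For (L2), note that in both cases each vertex of $A'\setminus S$ can reach $A\setminus S$ in colour $i$ while avoiding $S$.

An \emph{$i$-block} is a maximal infinite $i$-linked set.
Blocks of different colours are regarded as distinct, even if they are equal as sets.
By (L2), an infinite $i$-linked set lies in a unique $i$-block, namely the union of its $i$-linked supersets, and distinct $i$-blocks have finite intersection.

For each infinite $X\subseteq\N$, fix an ultrafilter $\mathcal U_X$ containing $X$, and put
\[
C_i(X)=\{v\in\N : N_i(v)\in\mathcal U_X\}.
\]
The sets $C_1(X),\dots,C_k(X)$ partition $\N$.
Any one or two vertices of $C_i(X)$ have infinitely many common $i$-neighbours in $X$.
Together with (L2), this gives:
\begin{itemize}
\item[(L3)] $C_i(X)$ is $i$-linked, and an $i$-block that contains $X$ also contains $C_i(X)$.
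\end{itemize}

Define the \emph{measure} $\mu(A)$ of $A\subseteq\N$ to be the limit of $|A\cap[n]|/n$ along $\mathcal U_{\N}$.
Then $\mu$ is finitely additive, vanishes on finite sets, and satisfies $\mu(\N)=1$ and $\mu(A)\le\ud(A)$.
For each $i$ the measures of the $i$-blocks sum to at most $1$, so only finitely many blocks have measure at least any given positive number.
As some $C_i(\N)$ has measure at least $1/k$, there is a block of largest measure; call this measure $\beta$.
By (L1), some monochromatic path has upper density at least $\beta$.

Let $U_i$ be the set of vertices $u$ for which $N_i(u)$ is cofinite.

\begin{Lemma}\label{lem:trace}
If $\beta<1/(k-1)$, then $U_i$ is infinite for every $i\in[k]$.
\end{Lemma}

\begin{proof}
Put $\gamma=1-(k-1)\beta>0$.
For infinite $X$, each of the $k$ parts $C_i(X)$ has measure at most $\beta$, and hence at least $\gamma$.
Let $B_i(X)$ be the $i$-block containing $C_i(X)$.
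The family $\mathcal B$ of all blocks $B_i(X)$ is thus finite, say of size $b\ge k$.
We show that $b=k$.

Divide $\N$ into finitely many classes, putting two vertices in the same class if they lie in the same members of $\mathcal B$.
Let $\mathcal X$ be the set of infinite classes.
For a set $B$ of positive measure, the entries of the vector
\[
w(B)=\bigl(\mu(B\cap Y)/\mu(B)\bigr)_{Y\in\mathcal X}
\]
sum to $1$.
Let $M$ be the $\mathcal X\times\mathcal X$ matrix whose row indexed by $X$ is
\[
\beta\sum_{i\in[k]}w(B_i(X))-w(\N).
\]

\emph{Entries.}
The sets $B_1(X),\dots,B_k(X)$ cover $\N$ and have measure at most $\beta$, so $M_{XY}\ge\sum_i\mu(B_i(X)\cap Y)-\mu(Y)\ge0$.
Every row sums to $k\beta-1$.
Hence every complex eigenvalue of $M$ has modulus at most $k\beta-1$.

\emph{Rank.}
Fix $X_0\in\mathcal X$.
Every row is a linear combination of row $X_0$ and the $b-k$ vectors $w(B)-w(B_i(X_0))$, where $i\in[k]$ and $B\in\mathcal B$ is an $i$-block other than $B_i(X_0)$.
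So $\rank M\le b-k+1$.

\emph{Trace.}
If an $i$-block $B\in\mathcal B$ meets $X\in\mathcal X$, then it contains $X$, and so $B=B_i(X)$ by (L3).
Therefore
\[
M_{XX}=\beta\sum_{B\in\mathcal B}\frac{\mu(B\cap X)}{\mu(B)}-\mu(X),
\qquad\text{and}\qquad \tr M=b\beta-1.
\]

The trace is the sum of the eigenvalues, counted with multiplicity, and at most $\rank M$ of these are nonzero.
Thus
\[
b\beta-1\le(b-k+1)(k\beta-1).
\]
This rearranges to $(b-k)\gamma\le0$, so $b=k$.

Consequently $B_i=B_i(X)$ is the same for all infinite $X\subseteq \N$.
The set $\N\setminus\bigcup_{j\ne i}B_j$ has measure at least $\gamma$, so it is infinite.
Each of its vertices $u$ lies in $C_i(X)$ for every infinite $X$.
Hence $N_i(u)$ meets every infinite set, which means that $u\in U_i$.
\end{proof}

For the second step we need the following greedy covering lemma.

\begin{Lemma}\label{lem:greedy}
For every $\eps>0$ there is an integer $t=t(k,\eps)$ with the following property.
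Let $K_{2n}$ be $k$-edge-coloured, and let its vertices be divided into $k$ parts of size at most $n$.
Then at least $(1-\eps)2n$ vertices can be covered by at most $t$ vertex-disjoint monochromatic paths, none of which has more than half of its vertices in one part.
\end{Lemma}

\begin{proof}
List the vertices part by part, and pair the $j$th with the $(n+j)$th for $j\in[n]$.
Paired vertices lie in different parts.
Grouping the pairs according to these two parts, we split the vertex set among at most $k^2$ balanced complete bipartite graphs, each running between two different parts.

In a $k$-edge-coloured $K_{s,s}$ with $s\ge1$, some colour has at least $s^2/k$ edges.
Repeatedly deleting vertices of degree less than $s/(2k)$ in this colour cannot remove all these edges.
In what remains, we greedily find a path of this colour with $\lceil s/(2k)\rceil$ vertices on each side.
Remove this path from $K_{s,s}$ and repeat.
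After at most $r$ rounds, the uncovered proportion is at most $(1-1/(2k))^r$.
Choose $r$ so that this is at most $\eps$, and take $t=k^2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta<1/(k-1)$, so each $U_i$ is infinite by Lemma~\ref{lem:trace}.
Put $C_i=C_i(\N)$, and note that $U_i\subseteq C_i$.
Since $1/2\ge1/(k-1)$, by (L1) we may also assume that $\ud(C_i)<1/2$ for all $i$.
Call $(P_1,\dots,P_k)$ \emph{good} if each $P_i$ is a finite path of colour $i$ ending in $U_i$.
These $k$ paths need not be disjoint.

\begin{Claim}\label{clm:extend}
For $0<\eps<1$, every good $(P_1,\dots,P_k)$ extends to a good $(P'_1,\dots,P'_k)$ such that $\sum_i|V(P_i')\cap[N]|\ge(3/2-\eps)N$ for some $N\ge1/\eps$.
\end{Claim}

\begin{proof}[Proof of Claim]
Take $t$ from Lemma~\ref{lem:greedy}, and choose sets $R_i\subseteq U_i\setminus V(P_i)$ of size $t$.
Choose $m$ so that, for each $i$, the set $[m]$ contains $V(P_i)\cup R_i$, and every vertex above $m$ is joined in colour $i$ to all of $R_i$ and to the last vertex of $P_i$.
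For large $n$, the integer $N=m+2n$ satisfies $m\le\eps N$ and $|C_i\cap[N]|\le n$ for all $i$.
Apply Lemma~\ref{lem:greedy} to $[N]\setminus[m]$, with the parts given by $C_1,\dots,C_k$.

Append the resulting paths of colour $i$ to $P_i$ one at a time, following each by a new vertex of $R_i$.
Then use (L1) to extend further to a path $P_i'$ that contains $C_i\cap[N]$ and ends in $U_i$.
The sets $C_i\cap[N]$ have total size $N$, and each path of colour $i$ supplied by Lemma~\ref{lem:greedy} has at least half of its vertices outside $C_i$.
Hence
\[
\sum_{i\in[k]}|V(P_i')\cap[N]|\ge N+(1-\eps)n\ge N+(1-\eps)^2N/2\ge(3/2-\eps)N. \qedhere
\]
\end{proof}

Start with one vertex from each $U_i$, and apply the claim with $\eps=1/2,1/3,\dots$ in turn.
At each step, one of the $k$ paths has at least $(3/2-\eps)N/k$ vertices in $[N]$.
For some colour this happens infinitely often.
The union of the paths of that colour is a monochromatic path of upper density at least $3/(2k)$, which is at least $1/(k-1)$ because $k\ge3$.
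\end{proof}

\section{Infinite complete bipartite graphs}\label{sec:bip}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
Put $r=k-1$.
Let $V_1,\dots,V_r$ and $W_1,\dots,W_r$ be the odd and the even residue classes modulo $2r$, and give the edges between $V_i$ and $W_j$ the colour $i+j$ modulo $r$.
Each monochromatic path stays inside some $V_i\cup W_j$.
So $\phi\le1/(k-1)$, as observed in~\cite{DL}, and Theorem~\ref{thm:main} applies.
\end{proof}

The next argument is the one in~\cite[Section~3]{DL}, with $\mu$ in place of upper and lower densities.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Define blocks and the sets $C_i(X)$ in $K_{V,W}$ as before, with $X$ an infinite subset of one class.
The sets $C_i(X)$ now partition the other class.
Properties (L1)--(L3) still hold, and again there is a block of largest measure $\beta$.
It suffices to bound $\beta$ from below.

For infinite $X\subseteq V$ and $Y\subseteq W$, the sets $D_i(X,Y)=C_i(X)\cup C_i(Y)$ partition $\N$.
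Let $\sigma$ be the supremum of $\mu(D_i(X,Y))$ over all $i,X,Y$, so that $1/k\le\sigma\le2\beta$.
If $\sigma\le\beta$, we are done.
Otherwise choose $A=C_i(Y)\subseteq V$ and $B=C_i(X)\subseteq W$ with $s=\mu(A\cup B)>\beta$.
Then $A$ and $B$ are infinite and lie in different $i$-blocks.
By (L3) these blocks contain the disjoint unions $A\cup C_i(A)$ and $B\cup C_i(B)$, so $\mu(D_i(A,B))\le2\beta-s$.

Choose $j$ with $C_j(B)\in\mathcal U_A$.
Then $A\cap C_j(B)$ is infinite, so $j\ne i$.
Each vertex of $C_j(A)$ has infinitely many $j$-neighbours in $C_j(B)$, so $\mu(D_j(A,B))\le\beta$ by (L2).
Summing over all colours gives $1\le3\beta-s+(k-2)\sigma$.
As $s$ can be taken arbitrarily close to $\sigma$, we get $1\le3\beta+(k-3)\sigma$.
The right-hand side is at most $2\beta$ if $k=2$, and at most $(2k-3)\beta$ if $k\ge3$.
\end{proof}

The last construction combines two familiar devices (see~\cite{CDM,DM}): rapidly growing intervals, and colouring an edge according to its smaller end.

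\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $r=k-4$, and again let $V_1,\dots,V_r$ and $W_1,\dots,W_r$ be the odd and the even residue classes modulo $2r$.
Let $\ell(x)$ be the largest integer with $\ell(x)!\le x$.
Call an edge $xy$ \emph{short} if $|\ell(x)-\ell(y)|\le1$, and \emph{long} otherwise.

Give a short edge $xy$ colour $r+1$ if $\lfloor\ell(x)/2\rfloor=\lfloor\ell(y)/2\rfloor$, and colour $r+2$ otherwise.
On a path of either colour $\ell$ takes at most two values, so the path is finite.

Split each $V_i$ and each $W_i$ into two residue classes modulo $4r$.
Colour the long edges between $V_i$ and $W_i$ with $r+3$ and $r+4$, according to a proper $2$-edge-colouring of the $K_{2,2}$ on these four classes.
A path of either colour lies in two classes modulo $4r$, and so has upper density at most $1/(2r)$.

Give each remaining edge colour $i\in[r]$ if its smaller end lies in $V_i\cup W_i$.
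An infinite path $P$ of colour $i$ lies in $V_i\cup(W\setminus W_i)$ or in its complement $W_i\cup(V\setminus V_i)$; by symmetry, assume the former.
Each vertex of $P$ in $[n]\setminus V_i$ is the larger end of a long edge of $P$, whose smaller end is below $(\ell(n)-1)!\le n/\ell(n)$.
Since $P$ has maximum degree $2$, there are at most $2n/\ell(n)=o(n)$ such vertices.
Hence $\ud(P)\le\ud(V_i)=1/(2r)$.
\end{proof}

\end{document}
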